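\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\vect}{\operatorname{Vect}}
\newcommand{\gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Conic bundles and diffeomorphisms of manifolds]
{Conic bundles \\ and \\ diffeomorphisms of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A real hypersurface $x^2+z_1^2=c(z_2,\dots,z_m)$ is a family of circles. For any polynomial $h(z_2,\dots,z_m)$, the formula
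$$
(x,z_1)\mapsto
\Bigl(\frac{(1-h^2)x-2hz_1}{1+h^2},\ \frac{2hx+(1-h^2)z_1}{1+h^2}\Bigr)
$$
rotates each circle by its own angle. This {\it twisting map} is birational, and it is a diffeomorphism on the real points. If $f$ has degree $2$ in each variable separately, then
$$
x^2=f(z_1,\dots,z_m)
$$
is a family of conics in $m$ different ways, and each of these families has twisting maps. We prove two things about such equations and some mild variants of them. Their twisting maps generate a group that approximates every diffeomorphism isotopic to the identity. Their real loci include every compact manifold, up to taking the product with a sphere.

Let $X$ be a smooth, projective, geometrically irreducible variety over $\R$ such that $R:=X(\R)$ is not empty. By $\aut(R)$ we mean the group of birational self-maps of $X$ that are regular, together with their inverses, at all real points. It is a subgroup of $\diff(R)$, which carries the $C^\infty$-topology. Write $\diff_0(R)$ for the identity component and set $\aut_0(R):=\aut(R)\cap\diff_0(R)$.

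Koll\'ar and Mangolte \cite{km} proved that $\aut(R)$ is dense in $\diff(R)$ when $X$ is a rational surface. This covers the sphere, the torus and the non-orientable surfaces. They also showed that no algebraic model of an orientable surface of genus $\geq 2$ has this property. One is led to ask which varieties, and which manifolds, admit such an approximation theorem in higher dimensions.

\begin{thm}\label{i.cover.thm}
Let $m\geq 2$ and let $X\to(\p^1)^m$ be a real double cover branched along a smooth divisor of multidegree $(2,\dots,2)$, with $R=X(\R)\neq\emptyset$. Then the twisting maps generate a dense subgroup of $\diff_0(R)$.
\end{thm}

These $X$ are Fano varieties. For $m=3$ a general one is irrational, even over $\C$ \cite{ab}. So rationality is not needed for density. The main theorem says that, stably, there is no topological restriction either.

\begin{thm}\label{i.main.thm}
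Let $M$ be any compact $C^\infty$-manifold without boundary, connected or not. For every sufficiently large $k$ there is a smooth real Fano variety $X$ such that
\begin{enumerate}
\item $R=X(\R)$ is diffeomorphic to $M\times S^k$, and
\item $\aut_0(R)$ is dense in $\diff_0(R)$.
\end{enumerate}
If $M$ is stably parallelizable, then $X$ can be chosen as in (\ref{i.cover.thm}).
\end{thm}

For instance, $M$ can be an orientable surface of any genus or a hyperbolic manifold, and $\pi_1(R)$ can be any finitely presented group. The approximation can be combined with interpolation, and the method also applies to maps into $R$.

\begin{cor}\label{i.jets.cor}
Let $R$ be as in (\ref{i.cover.thm}), or one of the models constructed for (\ref{i.main.thm}).
\begin{enumerate}
\item Fix $\phi\in\diff_0(R)$, points $p_1,\dots,p_r\in R$ and $\ell\geq0$. Then $\phi$ is a limit of elements of $\aut_0(R)$ having the same $\ell$-jet as $\phi$ at every $p_i$. In particular, $\aut_0(R)$ is $r$-transitive on each connected component of $R$, for all $r$.
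\item Let $Y$ be a compact nonsingular real algebraic set. Every $C^\infty$-map $Y\to R$ that is homotopic to a regular map is a $C^\infty$-limit of regular maps.
\end{enumerate}
\end{cor}

The number of components of $R$ is arbitrary here. For surfaces, the transitivity in (\ref{i.jets.cor}.1) forces $R$ to have at most $3$ components \cite[Thm.~1]{bm}.

In the opposite direction, density does restrict the geometry of $X$.

\begin{thm}\label{i.rc.thm}
If $\aut_0(R)$ is dense in $\diff_0(R)$, then $X_\C$ is rationally connected.
\end{thm}

This is the answer suggested by the discussion of Kodaira dimensions in \cite{km}. The proof does not use the nonvanishing or abundance conjectures.

\begin{say}[Scope of the results]
The factor $S^k$ in (\ref{i.main.thm}) cannot be omitted in any dimension $\geq 2$. An orientable hyperbolic manifold is never a real component of a smooth, projective, rationally connected variety. This is due to Comessatti \cite{com} in dimension $2$, and to Viterbo and Eliashberg \cite[1.7.5]{egh} in higher dimensions. By (\ref{i.rc.thm}), no smooth projective model of such a manifold satisfies (\ref{i.main.thm}.2).

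Unlike the theorem of \cite{km}, ours concern only the identity component. We do not determine which mapping classes of $M\times S^k$ are algebraic. We also do not know whether $X$ can be chosen rational when $M$ is connected, or whether $k$ can be bounded in terms of $\dim M$.
\end{say}

\begin{say}[Earlier work]
The first density theorems, for spheres and tori, were proved by Lukacki\u{\i} using transitive Lie group actions; see \cite{luk} and the account in \cite{km}. Twisting maps were used to move points on rational surfaces in \cite{bh,hm}. Blanc and Mangolte \cite{bm} combined the twisting maps of two different conic bundle structures to obtain infinite transitivity on some irrational surfaces. Infinite transitivity for certain noncompact real varieties of higher dimension is proved in \cite{kum}.

Passing from automorphisms to the Lie algebra generated by their velocities is the basic step of Anders\'en--Lempert theory \cite{al}. The bracket identity in (\ref{pf.dense}) is the one behind the compatible pairs of Kaliman and Kutzschebauch \cite{kk}. That theory is applied in \cite{dhkw} to approximate real diffeomorphisms by holomorphic automorphisms. The argument for (\ref{i.jets.cor}.2) is Gromov's method of sprays, brought to real algebraic geometry by Bochnak and Kucharz \cite{bk}. The volume form in Section~\ref{sec.rc} is due to Tsuji \cite{tsu}; see also \cite{bd,ft}.
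\end{say}

\begin{say}[Outline of the proofs]
Section~\ref{sec.vel} reduces density to a statement about vector fields. In Section~\ref{sec.id} we show that brackets of the velocities of twisting maps, taken from two different conic bundles, give all smooth multiples of one vector field. The remaining conic bundles then supply every other direction. This proves (\ref{i.cover.thm}) in a more general form (\ref{dense.thm}).

In Section~\ref{sec.models} we describe a tube around $M$ by a polynomial inequality. Its degree is large, so we use the familiar device of lowering the degree by adding variables. We polarize the polynomial, and a large quadratic term keeps the copies of each variable close to each other. This only thickens the tube. The double cover is then a sphere bundle over $M$, and two auxiliary Grassmannians make this bundle trivial.

Theorem~\ref{i.rc.thm} is the subject of Section~\ref{sec.rc}, which is independent of the others.
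\end{say}

\section{Velocities of automorphisms}\label{sec.vel}

In this section $R$ is any compact manifold without boundary, and $\vect(R)$ is the space of its $C^\infty$ vector fields.

\begin{defn}\label{vel.defn}
Let $H\subset\diff(R)$ be a subgroup with closure $G$. A {\it path} in $H$ is a family $g_t\in H$, defined for small $|t|$, such that $g_0$ is the identity and $(t,p)\mapsto g_t(p)$ is $C^\infty$. Let $\fa\subset\vect(R)$ be the set of velocities at $t=0$ of all paths. Paths can be composed, rescaled and conjugated, so $\fa$ is an $H$-invariant vector space. Let $\fg$ be its closure and set
$$
\fm:=\bigl\{\zeta\in\vect(R): u\zeta\in\fg \mbox{ for every } u\in C^\infty(R)\bigr\}.
$$
\end{defn}

\begin{lem}\label{flow.lem}
With the notation of (\ref{vel.defn}), the following hold.
\begin{enumerate}
\item The flow of every $\xi\in\fg$ is contained in $G$.
\item $\fg$ is a $G$-invariant Lie algebra.
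\item If $\fg=\vect(R)$, then every $\phi\in\diff_0(R)$ is a limit of elements of $H$. These can be chosen to have the same $\ell$-jet as $\phi$ at finitely many given points.
\end{enumerate}
\end{lem}

\begin{proof}
If $\xi$ is the velocity of $g_t$, then $(g_{t/N})^N\to\exp(t\xi)$ as $N\to\infty$. Uniform convergence is the convergence of Euler's method \cite[Sec.~4.1]{amr}. Applying it to the induced maps on jet bundles gives convergence of all derivatives. Flows depend continuously on the vector field, and (1) follows.

By continuity, $\fg$ is $G$-invariant. Thus, for $\xi,\eta\in\fg$,
$$
[\xi,\eta]=\lim_{t\to0}\tfrac1t\bigl(\exp(t\xi)^*\eta-\eta\bigr)\in\fg .
$$

Any $\phi\in\diff_0(R)$ is the time one map of a time dependent vector field $\xi_t$. So it is the limit of the products $\exp\bigl(\frac1N\xi_{(N-1)/N}\bigr)\circ\cdots\circ\exp\bigl(\frac1N\xi_0\bigr)$. If $\fg=\vect(R)$, these lie in $G$, hence $\phi=\lim\Phi_i$ for some $\Phi_i\in H$.

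Since $\fa$ is dense, it maps onto the finite dimensional space of $\ell$-jets of vector fields at the given points. Choose paths $g^1,\dots,g^N$ whose velocities map to a basis, and put $\Psi_t:=g^1_{t_1}\circ\cdots\circ g^N_{t_N}$. The map sending $t$ to the $\ell$-jets of $\Psi_t$ at these points is a local diffeomorphism at $0\in\R^N$. For $i\gg0$ there are therefore $t(i)\to0$ such that $\Psi_{t(i)}$ and $\Phi_i^{-1}\circ\phi$ have the same jets. The maps $\Phi_i\circ\Psi_{t(i)}$ are as required.
\end{proof}

\begin{lem}\label{module.lem}
The space $\fm$ is a $G$-invariant $C^\infty(R)$-module. Furthermore:
\begin{enumerate}
\item If $\zeta\in\fm$, $a\in C^\infty(R)$, and both $\eta$ and $a\eta$ are in $\fg$, then $\zeta(a)\,\eta\in\fm$.
\item If $\fm$ spans $T_pR$ for every $p\in R$, then $\fg=\vect(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from (\ref{flow.lem}.2), and a partition of unity gives (2). For $\zeta\in\fm$, $\eta\in\fg$ and $u\in C^\infty(R)$ we have
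$u[\eta,\zeta]=[\eta,u\zeta]-\eta(u)\zeta\in\fg$.
Thus $[\fg,\fm]\subset\fm$, and so $\zeta(a)\eta=[\zeta,a\eta]-a[\zeta,\eta]\in\fm$.
\end{proof}

\section{The identity component}\label{sec.id}

Let $V$ be a smooth, projective, geometrically irreducible real variety and $L$ a line bundle on $V$. For a vector bundle $E$, we denote by $\p(E)$ the bundle of lines in $E$.

\begin{defn}\label{ruling.defn}
Let $\Omega\subset V(\R)$. A {\it ruling} of $(V,L)$ over $\Omega$ consists of a rank $2$ vector bundle $E$ on a smooth projective real variety $B$ and a birational morphism $\sigma\colon\p(E)\to V$. We require that $\sigma^*L\cong\cO_{\p(E)}(1)$ and that $\sigma$ be an isomorphism over a Zariski open set containing $\Omega$.

The fibers of $\p(E)\to B$ give a tangent direction at each point of $\Omega$. We say that $(V,L)$ is {\it spanned by rulings} over $\Omega$ if there are finitely many rulings over $\Omega$ whose directions span $T_vV(\R)$ for every $v\in\Omega$.

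For example, $(\p^1,\cO(1))$ is spanned by rulings over $\p^1(\R)$. A ruling of one factor induces a ruling of a product. So if $(V_i,L_i)$ is spanned by rulings over $\Omega_i$ for $i=1,2$, then $(V_1\times V_2,L_1\boxtimes L_2)$ is spanned by rulings over $\Omega_1\times\Omega_2$.
\end{defn}

\begin{say}[Twisting maps]\label{twist.say}
Let $f\in H^0(V,L^2)$ have a smooth, nonempty zero divisor. Let $\pi\colon X:=(x^2=f)\to V$ be the corresponding double cover, and set $R:=X(\R)$ and $W:=\pi(R)$.

Fix a ruling over $W$. Then $\sigma^*f$ is a quadratic form $q$ on $E$. Put $Q(x,y):=x^2-q(y)$, and use the same letters for the associated bilinear forms. The conic bundle
$$
X':=(Q=0)\subset\p(\cO_B\oplus E)
$$
is the fiber product $X\times_V\p(E)$. Hence $X'\to X$ is an isomorphism over a Zariski open neighborhood of $R$, and $X'(\R)=R$.

Let $\alpha,\beta$ be sections of $\cO_B\oplus E$ that are regular along $B(\R)$, and define
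$$
A(p):=Q(\alpha,p)\beta-Q(\beta,p)\alpha
\qtq{and}
g_t:=\bigl(1+\tfrac t2A\bigr)\bigl(1-\tfrac t2A\bigr)^{-1}.
$$
As $B(\R)$ is compact, $\det(1\pm\frac t2A)$ have no real zeros for small $|t|$. Since $Q(Ap,p)=0$, we have $Q(p+\frac t2Ap)=Q(p-\frac t2Ap)$, so $g_t$ preserves $Q$. This is true on the singular conics as well. Thus $g_t$ is an automorphism of $X'$ over a Zariski open neighborhood of $B(\R)$, and $g_t\in\aut_0(R)$. These are the {\it twisting maps} of the ruling.

From now on $H$ is the group generated by the twisting maps of all rulings over $W$, and $G,\fg,\fm$ are as in (\ref{vel.defn}). The velocity of $g_t$ is the vector field $\xi_{\alpha,\beta}$ on $R$ induced by $\dot p=Ap$. The same formula makes sense for $C^\infty$-sections $\alpha,\beta$ over $B(\R)$. By the Weierstrass theorem these are limits of regular sections, because $E$ is a direct summand of a trivial bundle on an affine neighborhood of $B(\R)$. Therefore
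$$
\xi_{\alpha,\beta}\in\fg\qtq{for all $C^\infty$-sections $\alpha,\beta$.}
\eqno{(\ref{twist.say}.1)}
$$
Let $e:=(1,0)$ and let $w$ be a section of $E$. Then $\xi_{e,w}$ is induced by
$$
\dot x=q(w,y),\qquad \dot y=xw.
\eqno{(\ref{twist.say}.2)}
$$
\end{say}

Theorem~\ref{i.cover.thm} is the case $V'=(\p^1)^{m-2}$ of the next result. The proof uses only the rulings given by the two factors $\p^1$ and a spanning set of rulings of $V'$.

\begin{thm}\label{dense.thm}
In (\ref{twist.say}), assume that $V=\p^1\times\p^1\times V'$ and $L=\cO(1,1)\boxtimes L'$. Assume also that $(V',L')$ is spanned by rulings over the image of $W$ in $V'(\R)$. Then $\fg=\vect(R)$, and the twisting maps generate a dense subgroup of $\diff_0(R)$.
\end{thm}

\begin{say}[Local formulas]\label{local.say}
Take affine coordinates $z_1,z_2$ on the two factors $\p^1$. Take a coordinate chart $U\cong\R^d$ in $V'(\R)$, with coordinates $s$, and trivialize $L'$ over $U$. The part $C\subset R$ lying over $\R^2\times U$ is the closed submanifold
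$$
\bigl(x^2=f(z_1,z_2,s)\bigr)\subset\R^{3+d},
$$
where $f$ is a polynomial of degree $\leq2$ in each $z_i$, with coefficients that are $C^\infty$ in $s$. On $C$ we have the vector fields
$$
D_i:=2x\frac{\partial}{\partial z_i}+\frac{\partial f}{\partial z_i}\frac{\partial}{\partial x}
\qtq{for $i=1,2$.}
$$

Consider the ruling given by the $i$th factor. Let $e_0,e_1$ be the local frame of $E$ for which $y=y_0e_0+y_1e_1$, $z_i=y_1/y_0$, and $C$ is the chart $y_0=1$. We compute $\dot z_i=\dot y_1-z_i\dot y_0$. By (\ref{twist.say}.2) it equals $x$ for $\xi_{e,e_1}$ and $-z_ix$ for $\xi_{e,e_0}$. For $\xi_{e_0,e_1}$ it equals
$-q(e_0,y)-z_iq(e_1,y)=-q(y)=-x^2$.
On the dense open set $(x\neq0)$, a vector field tangent to the conics is determined by $\dot z_i$. Hence
$$
2\xi_{e,e_1}=D_i,\qquad 2\xi_{e,e_0}=-z_iD_i,\qquad 2\xi_{e_0,e_1}=-xD_i.
$$
Let $h(z_{3-i},s)$ be $C^\infty$ with compact support. By (\ref{twist.say}.1), the three vector fields
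$$
hD_i,\qquad hz_iD_i,\qquad hxD_i
\eqno{(\ref{local.say}.1)}
$$
extend to elements of $\fg$ that vanish outside the conics lying over the support of $h$.
\end{say}

\begin{say}[Proof of (\ref{dense.thm})]\label{pf.dense}
By (\ref{flow.lem}.3) and (\ref{module.lem}.2), it is enough to show that $\fm$ spans $T_pR$ for every $p\in R$.

Assume first that $x(p)\neq0$, and choose the chart $C$ to contain $p$. Let $g(z_2,s)$ and $h(z_1,s)$ be $C^\infty$ with compact support, and let $j\in\{0,1\}$. Set
$$
\xi:=gD_1\qtq{and}\eta:=hx^jD_2.
$$
By (\ref{local.say}.1), each of $\xi,\ z_1\xi,\ \eta,\ z_1\eta$ extends to an element of $\fg$. For the last one, note that $z_1h$ is again a function of $(z_1,s)$. The supports of the first two meet the supports of the last two in a compact subset of $C$. So the following element of $\fg$ can be computed on $C$:
$$
[z_1\xi,\eta]-[\xi,z_1\eta]=-\eta(z_1)\xi-\xi(z_1)\eta=-2ghx^j\cdot xD_2.
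\eqno{(\ref{pf.dense}.1)}
$$

Fix such functions $g_0,h_0$ with value $1$ at $p$, and put $\zeta:=g_0h_0\,xD_2$. Using $x^2=f$, every polynomial in $x,z_1,z_2,s$ can be written on $C$ as a finite sum of terms $g(z_2,s)h(z_1)x^j$, with $g,h$ smooth and $j\in\{0,1\}$. Thus (\ref{pf.dense}.1) shows that $u\zeta\in\fg$ for every polynomial $u$. Every smooth function on $C$ is a $C^\infty$-limit of polynomials on compact sets, and $\zeta$ has compact support. Hence $\zeta\in\fm$.

The map $\pi$ is a local diffeomorphism at $p$, and $\pi_*\zeta(p)$ spans the direction of the second factor $\p^1$. Now take the ruling given by the first factor, or one coming from $V'$. Its base $B$ has the second $\p^1$ as a factor. Let $a$ be a $C^\infty$-function on this $\p^1(\R)$ that equals $z_2$ near $z_2(p)$. For any smooth section $w$ of $E$, both $\xi_{e,w}$ and $a\xi_{e,w}=\xi_{e,aw}$ are in $\fg$. By (\ref{module.lem}.1),
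$$
\zeta(a)\,\xi_{e,w}\in\fm,\qtq{where}\zeta(a)(p)=2x(p)^2\neq0.
$$
By (\ref{twist.say}.2), $\pi_*\xi_{e,w}(p)$ spans the direction of the ruling if $w$ is not proportional to $y$ at $p$. Taken together, these directions span $T_{\pi(p)}V(\R)$. So $\fm$ spans $T_pR$.

Assume finally that $x(p)=0$. The divisor $(f=0)$ is smooth, so $df\neq0$ at $\pi(p)$, and $df$ is nonzero on the direction of one of our rulings. For this ruling there is a $w$ with $q(w,y)\neq0$ at $p$. By (\ref{twist.say}.2), a twisting map with velocity $\xi_{e,w}$ moves $p$ to a point where $x\neq0$. Since $\fm$ is $G$-invariant, it spans $T_pR$.\qed
\end{say}

\begin{say}[Proof of (\ref{i.jets.cor})]
We prove it for every $R$ as in (\ref{dense.thm}); the models of the next section are of this type. Part (1) follows from (\ref{flow.lem}.3). For the transitivity, note that $\dim R\geq2$.

By (\ref{twist.say}.2), the velocities of twisting maps span $T_pR$ when $x(p)\neq0$, and we just saw that every point is moved into this locus by $H$. So there are finitely many paths $g^1,\dots,g^N$, each an $H$-conjugate of a path of twisting maps, whose velocities span every tangent space. The map
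$$
S(p,t):=g^1_{t_1}\circ\cdots\circ g^N_{t_N}(p)
$$
is regular at all points with $|t|<\epsilon$, for some $\epsilon>0$. By the implicit function theorem there is a $C^\infty$-map $\tau$, defined on a neighborhood of the diagonal of $R\times R$, such that $|\tau|<\epsilon$ and $S(p,\tau(p,p'))=p'$.

Let $\phi_0\colon Y\to R$ be a limit of regular maps $\psi_i$, and let $\phi_1$ be a smooth map such that $(\phi_0,\phi_1)$ takes values in this neighborhood. Approximate $\tau(\phi_0,\phi_1)$ by polynomial maps $\tau_i\colon Y\to\R^N$. Then the regular maps $S(\psi_i,\tau_i)$ converge to $\phi_1$. Subdividing a smooth homotopy gives (2).\qed
\end{say}

\section{Algebraic models of $M\times S^k$}\label{sec.models}

Let $M$ be a compact manifold of dimension $n$ without boundary. Tori are parallelizable, so we need further factors to account for the tangent bundle of $M$.

\begin{exmp}[Rulings of Grassmannians]\label{gr.exmp}
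Let $\gr(r,N)$ be the Grassmannian of $r$-dimensional subspaces $S$ of $N$-space, with the Pl\"ucker line bundle $\det S^*$. Fix a real linear form $a$ and a real vector $b$ with $a(b)\neq0$. Let $B$ be the variety of pairs $S_0\subset S_1$ of dimensions $r-1$ and $r+1$ such that $S_0\subset\ker a$ and $b\in S_1$. It is a projective space bundle over $\gr(r-1,\ker a)$, hence smooth.

The subspaces $S$ with $S_0\subset S\subset S_1$ form the $\p^1$-bundle $\p(E)\to B$, where $E=\det S_0\otimes(S_1/S_0)$, and $\cO_{\p(E)}(1)=\det S^*$. The morphism $\p(E)\to\gr(r,N)$ is an isomorphism over the open set where $b\notin S$ and $S\not\subset\ker a$. Its inverse is given by $S_0=S\cap\ker a$ and $S_1=S+\langle b\rangle$. The direction of this ruling at $S$ is
$$
a|_S\otimes b\in\Hom(S,\R^N/S).
$$
If $r=1$, then $S_0=0$, the condition $S\not\subset\ker a$ is not needed, and the direction is $S^*\otimes b$.

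Let $\mu\colon M\to\gr(r,N)(\R)$ be smooth. Assume that $N-r>n$, and that $r>n$ or $r=1$. The vectors $b$ lying in some $\mu(p)$ form the image of a manifold of dimension $n+r<N$, so they have measure zero. If $r>n$, the same holds for the forms $a$ vanishing on some $\mu(p)$. Let $a$ and $b$ run through general bases. The resulting directions span $\Hom(S,\R^N/S)$, so $\gr(r,N)$ is spanned by rulings over an open neighborhood of $\mu(M)$.
\end{exmp}

\begin{lem}\label{ko.lem}
Set $r:=n+1$, let $s>n$ be odd, and put $F:=\gr(r,2r+1)\times\p^s$ and $L_F:=\cO(1,1)$. There is a smooth map $\mu\colon M\to F(\R)$ such that
\begin{enumerate}
\item the real vector bundle $\mu^*(T_F\oplus L_F)$ is stably isomorphic to $TM$, and
\item $(F,L_F)$ is spanned by rulings over an open neighborhood $\Omega$ of $\mu(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{gr.exmp}), every smooth $\mu$ satisfies (2). Let $I\subset KO(M)$ be the ideal of classes of rank $0$. It is nilpotent. The first Stiefel--Whitney class $w_1$ is additive on $I$ and vanishes on $I^2$. Let $o:=\det TM$ and
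$$
t:=(TM-n)-(s+2)(o-1)\in I.
$$
Since $s$ is odd, $w_1(t)=0$. The iteration $\gamma\mapsto t+\gamma^2$, started at $0$, stabilizes at a solution $\gamma\in I$ of $\gamma-\gamma^2=t$. Then $w_1(\gamma)=0$.

As $r\geq n$, we can write $\gamma=S-r$ for a bundle $S$ of rank $r$, and $\det S$ is trivial. As $r+n\leq2r+1$, the bundle $S$ is induced by a smooth map $\mu_1\colon M\to\gr(r,2r+1)(\R)$. Likewise $o$ is induced by some $\mu_2\colon M\to\p^s(\R)$. Set $\mu:=(\mu_1,\mu_2)$. Real vector bundles are self-dual, so in $KO(M)$ we have
$$
\mu_1^*T_{\gr}=(r+\gamma)(r+1-\gamma)=r(r+1)+t,\qquad
\mu_2^*T_{\p^s}=(s+1)o-1,\qquad \mu^*L_F=o.
$$
The sum of these differs from $TM$ by an integer.
\end{proof}

If $M$ is stably parallelizable, we take $F$ to be a point instead. Then (\ref{ko.lem}.1--2) hold trivially.

\begin{say}[Quadratic functions]\label{quad.say}
Let $V=(\p^1)^m\times F$ and $L=\cO(1,\dots,1)\boxtimes L_F$. On each of these $m+1$ factors, choose a basis $p=(p_0,p_1,\dots)$ of the real sections of the given line bundle. Dividing by the product of the sections $|p|^2=\sum p_i^2$ identifies $H^0(V,L^2)$ with a space of functions on $V(\R)$. We call these functions {\it quadratic}. The same product defines a metric on the real line bundle $L(\R)$. For any smooth function $\varphi$ on $V(\R)$ set
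$$
R(\varphi):=\bigl(|x|^2=\varphi\bigr)\subset L(\R).
$$
For quadratic $\varphi$, this is the real locus of the corresponding double cover.

We identify $\p^1(\R)$ with the unit circle $S^1\subset\R^2=\C$ by $p\mapsto(p_0^2-p_1^2,\,2p_0p_1)/|p|^2$. The matrix $P:=(p_ip_j/|p|^2)$ embeds $F(\R)$ in the unit sphere of a Euclidean space $\mathbb E$. The coordinates of these embeddings, and the constants, are quadratic. Hence a function on $(S^1)^m\times F(\R)$ is quadratic if it is affine separately in $P$ and in each of the $m$ points of $\R^2$.

Call two smooth functions on $V(\R)$ {\it equivalent} if they are joined by a smooth path of functions all having $0$ as a regular value. By Ehresmann's theorem, equivalent functions give diffeomorphic manifolds $R(\varphi)$.
\end{say}

\begin{say}[A tube of high degree]\label{tube.say}
Embed $M$ in an open ball inside a torus $T:=(S^1)^c\subset\R^{2c}$, with $c>n$. Let $\rho\colon T\to[0,\infty)$ be a smooth function that vanishes exactly on $M$ and equals the squared distance to $M$ nearby. Extend $P\circ\mu$ to a smooth map $Z\colon T\to\mathbb E$. On $T\times F(\R)$ consider
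$$
\kappa(y,v):=\rho(y)+|P(v)-Z(y)|^2=\rho(y)+1+|Z(y)|^2-2\langle P(v),Z(y)\rangle .
$$
It vanishes exactly on the graph of $\mu$, and its Hessian is positive definite in the normal directions. So there is a $\delta>0$ such that $\kappa$ has no critical values in $(0,\delta]$ and $(\kappa\leq2\delta)\subset T\times\Omega$.

The function $\delta-\kappa$ is affine in $P(v)$. Approximating its coefficients in the $C^1$-topology on $T$, we get a function $h(y,v)$ that is polynomial in $y\in\R^{2c}$ and affine in $P(v)$, such that
\begin{enumerate}
\item $|h-(\delta-\kappa)|<\delta/2$ on $T\times F(\R)$, and
\item $0$ is a regular value of $h_\tau:=(1-\tau)(\delta-\kappa)+\tau h$ on $T\times F(\R)$ for every $\tau\in[0,1]$.
\end{enumerate}
\end{say}

\begin{say}[Polarization]\label{polar.say}
Let $D\geq2$ be at least the degree of $h$ in $y$. By polarization there is a function $\tilde h(y_1,\dots,y_D,v)$, affine separately in $P(v)$ and in each $y_l\in\R^{2c}$, such that $\tilde h(y,\dots,y,v)=h(y,v)$.

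Fix any $j\geq0$ and take $m:=cD+j$ in (\ref{quad.say}), so that $V(\R)=T^D\times(S^1)^j\times F(\R)$. Denote the points of the last $j$ circles by $w_1,\dots,w_j$ and put
$$
\Delta:=\sum_{l=2}^D|y_l-y_1|^2+\sum_{l=1}^j|w_l-1|^2 .
$$
This function is quadratic, since $|a-b|^2=2-2\langle a,b\rangle$ for $a,b\in S^1$. For $\tau\in[0,1]$ and $\lambda>0$ set
$$
\varphi_{\tau,\lambda}:=(1-\tau)\bigl(\delta-\kappa(y_1,v)\bigr)+\tau\tilde h-\lambda^2\Delta .
$$
Note that $\varphi_{1,\lambda}=\tilde h-\lambda^2\Delta$ is quadratic.
\end{say}

\begin{lem}\label{polar.lem}
For $\lambda\gg0$ the following hold.
\begin{enumerate}
\item $\varphi_{0,\lambda}$ and $\varphi_{1,\lambda}$ are equivalent.
\item $(\varphi_{1,\lambda}\geq0)\subset(S^1)^m\times\Omega$.
\item $R(\varphi_{0,\lambda})$ is diffeomorphic to $M\times S^k$, where $k=m+\dim F-n$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum of the first two terms of $\varphi_{\tau,\lambda}$ is bounded by a constant $b^2$ independent of $\tau$ and $\lambda$. So $\Delta\leq b^2/\lambda^2$ wherever $\varphi_{\tau,\lambda}\geq0$. Use the group structure of $T$, and write the $m-c$ circle coordinates of
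$$
y_2/y_1,\ \dots,\ y_D/y_1,\ w_1,\ \dots,\ w_j
$$
as $\exp(\sqrt{-1}\,\theta_i/\lambda)$ with $|\theta_i|\leq\pi\lambda$. Then
$$
\lambda^2\Delta=\sum_i\lambda^2\bigl|\exp(\sqrt{-1}\,\theta_i/\lambda)-1\bigr|^2\geq\tfrac{4}{\pi^2}|\theta|^2 .
\eqno{(\ref{polar.lem}.4)}
$$
Thus, in the coordinates $(y_1,v,\theta)$, the set $(\varphi_{\tau,\lambda}\geq0)$ lies in the fixed compact set $T\times F(\R)\times(|\theta|\leq2b)$. On this compact set
$$
\varphi_{\tau,\lambda}\to h_\tau(y_1,v)-|\theta|^2\qtq{as $\lambda\to\infty$,}
$$
in the $C^1$-topology and uniformly in $\tau$. By (\ref{tube.say}.2), no zero of the limit function is a critical point. By compactness the same is true of $\varphi_{\tau,\lambda}$ for all $\tau$ once $\lambda\gg0$. This proves (1).

If $\lambda\gg0$ and $\varphi_{1,\lambda}\geq0$ at some point, then $h(y_1,v)>-\delta/2$ there. So $\kappa(y_1,v)<2\delta$ by (\ref{tube.say}.1), and $v\in\Omega$. This proves (2).

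Write $\varphi_{0,\lambda}=\delta-K$, where $K:=\kappa(y_1,v)+\lambda^2\Delta$. By (\ref{polar.lem}.4), $K$ is the sum of $\kappa$ and of functions of separate circle variables, each having critical values $0$ and $4\lambda^2$. If $4\lambda^2>\delta$, then $K$ has no critical values in $(0,\delta]$. So $\delta-K$ is equivalent to $\epsilon-K$ for every $\epsilon\in(0,\delta]$.

The function $|x|^2+K$ on $L(\R)$ is proper and nonnegative. It vanishes exactly on
$$
\Gamma:=\bigl(x=0,\ y_1=\cdots=y_D\in M,\ w_1=\dots=w_j=1,\ v=\mu(y_1)\bigr)\cong M,
$$
with positive definite normal Hessian. By the Morse--Bott lemma, for small $\epsilon$ the level set $R(\epsilon-K)$ is the sphere bundle of the normal bundle $N$ of $\Gamma$ in $L(\R)$. We have
$$
N\oplus TM\cong(T_V\oplus L)|_\Gamma .
$$
The circle factors have trivial tangent bundles. Their line bundles $\cO(1)$ are trivial on $\Gamma$, because $M$ lies in a ball of $T$ and the $w_l$ are constant. So the right hand side is stably isomorphic to $\mu^*(T_F\oplus L_F)$, and $N$ is stably trivial by (\ref{ko.lem}.1). Its rank $k+1$ exceeds $n$, since $m\geq2c>2n$. Hence $N$ is trivial.
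\end{proof}

\begin{say}[Proof of (\ref{i.main.thm})]
Fix $\lambda$ as in (\ref{polar.lem}). The line bundle $L^2$ is very ample. By Bertini's theorem, there are quadratic functions $f$ arbitrarily close to $\varphi_{1,\lambda}$ whose zero divisor is smooth over $\C$. If $f$ is close enough, then it is equivalent to $\varphi_{1,\lambda}$, and it is negative on the compact complement of $(S^1)^m\times\Omega$.

Let $\pi\colon X=(x^2=f)\to V$ be the double cover. It is smooth and geometrically irreducible, and $X(\R)$ is diffeomorphic to $M\times S^k$ by (\ref{polar.lem}). As $j$ varies, $k=cD+j+\dim F-n$ takes every sufficiently large value. We have $-K_X=\pi^*(-K_V-L)$. The class $-K_V-L$ has degree $1$ on each $\p^1$, degree $2r$ on $\gr(r,2r+1)$ and degree $s$ on $\p^s$. So $X$ is Fano.

Finally, $V'=(\p^1)^{m-2}\times F$ is spanned by rulings over $(S^1)^{m-2}\times\Omega$, and this set contains the image of $X(\R)$. Thus (\ref{dense.thm}) applies.\qed
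\end{say}

\section{Rational connectedness}\label{sec.rc}

We prove (\ref{i.rc.thm}). Let $n=\dim X$, and let $d$ be the dimension of the base of the MRC fibration of $X_\C$ \cite[Sec.~IV.5]{kol}. Then $X_\C$ is rationally connected iff $d=0$, and uniruled iff $d<n$. For $d>0$ we find a structure on $R$ that is preserved by the closure of $\aut(R)$ but not by $\diff_0(R)$.

\begin{say}[The case $0<d<n$]
This is the obstruction indicated in \cite{km}. Let $U\subset X_\C$ be a dense Zariski open set on which the MRC fibration is a smooth morphism, and let $\mathcal D\subset T_U$ be its relative tangent bundle. Birational self-maps respect the MRC fibration. By continuity, $dg(\mathcal D_p)=\mathcal D_{g(p)}$ whenever $g\in\aut(R)$ and both $p$ and $g(p)$ are in $R\cap U$.

As $R$ is Zariski dense, there is a point $p\in R\cap U$. If a diffeomorphism $\phi$ fixes $p$ and is a limit of elements of $\aut(R)$, then $d\phi_p$ preserves the subspace $\mathcal D_p\subset T_pR\otimes\C$. Every real matrix of positive determinant is $d\phi_p$ for some $\phi\in\diff_0(R)$ fixing $p$. These matrices span the full matrix algebra, so they have no common invariant subspace of dimension $n-d$. Hence $\aut_0(R)$ is not dense in $\diff_0(R)$.
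\end{say}

\begin{say}[The case $d=n>0$]
By \cite{bdpp}, the canonical class of a projective manifold that is not uniruled is pseudoeffective. Equivalently, it has a singular metric with plurisubharmonic weights. So the following set $\mathcal P$ is not empty. Its elements are the volume forms of total mass $1$ on $X(\C)$ that, in local holomorphic coordinates, are $e^\psi$ times Lebesgue measure with $\psi$ plurisubharmonic. By the mean value inequality, the densities $e^\psi$ are locally bounded, uniformly over $\mathcal P$. Following \cite{tsu}, let $\omega$ be the upper semicontinuous regularization of $\sup\mathcal P$.

Let $g$ be a birational self-map of $X$. Where $g$ is a morphism, the pull-back of an element of $\mathcal P$ has the plurisubharmonic weights $\psi\circ g+\log|\det dg|^2$. They extend across the indeterminacy locus, since it has codimension $\geq2$. The total mass does not change. So $g^*$ permutes $\mathcal P$, and $g^*\omega=\omega$ on the open set where $g$ is a local isomorphism. For $g\in\aut(R)$ this open set contains $R$.

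Near a point of $R$, take holomorphic coordinates that are real on $R$, and let $e^\chi$ be the density of $\omega$. The local expressions $e^{\chi/2}|dx_1\cdots dx_n|$ glue to an $\aut(R)$-invariant measure $\nu$ on $R$ with locally bounded density. We have $\chi\geq\psi$ for some plurisubharmonic $\psi\not\equiv-\infty$, and a pluripolar set meets $\R^n$ in a set of Lebesgue measure zero. Thus $\nu\neq0$.

The diffeomorphisms preserving $\nu$ form a closed subgroup of $\diff(R)$. Some closed coordinate ball has positive measure, and $\diff_0(R)$ maps it into arbitrarily small concentric balls. So $\diff_0(R)$ does not preserve $\nu$, and $\aut_0(R)$ is not dense in $\diff_0(R)$.\qed
\end{say}

\end{document}
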